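\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Holographic non-Abelian hydrodynamics in closed form:\\ the $\mathcal N=4$ plasma with its full $SO(6)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first order hydrodynamics of strongly coupled $\mathcal N=4$ Super Yang-Mills plasma with all fifteen R-currents, at any positive temperature and arbitrary charge densities. The twelve currents that do not commute with the density have complex diffusion coefficients, which we obtain exactly in terms of Gauss hypergeometric functions. We prove the signs of their real and imaginary parts and find precisely where the corresponding modes become unstable. The solution extends to all orders in derivatives at light-like momentum. For Einstein-Yang-Mills theory in $AdS_5$, with any compact group and coupling, it gives in closed form the non-Abelian coefficients left undetermined by Torabian and Yee and by Eling, Neiman and Oz. In every boundary dimension $n\ge3$ we fix the signs of these coefficients and give a sharp upper bound on the dissipative one.
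\end{abstract}

\section{Introduction and summary}

Hot and dense QCD matter carries non-Abelian flavor charges. Once the charge density $\rho$ is non-zero, it can vary in two different ways: its eigenvalues can change, or it can rotate inside the Lie algebra. The first kind of variation diffuses as in an Abelian fluid. The second both diffuses and precesses, like the transverse spin of a polarized Fermi liquid \cite{LR}, and needs transport coefficients of its own (see e.g.\ ref.\cite{Glorioso}).

Torabian and Yee \cite{TY} studied both kinds with the fluid/gravity expansion \cite{BHMR}, going beyond the single charge analyses of refs.\cite{EHKY,Banerjee}. They used two separate models: the STU model for the Cartan $U(1)^3$ of $\mathcal N=4$ SYM, and Einstein-Yang-Mills theory for $SU(2)$. In the latter they identified two non-Abelian coefficients $\cD_1,\cD_2$, but could not integrate the equation that fixes them.

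The Abelian part is now well understood. The three-charge conductivity matrix was computed by Jain \cite{Jain}, the vortical terms follow from the anomaly \cite{SS}, and the diffusive instabilities were analyzed by Gladden, Ivo, Kovtun and Starinets \cite{GIKS}. Less is known about the non-Abelian part. Eling, Neiman and Oz \cite{ENO} fixed every first order coefficient of $AdS_5$ Einstein-Yang-Mills theory from horizon data except the conductivity transverse to $\rho$, which remained a numerical problem. Analytic results for charged current transport have relied on a small iso-spin chemical potential \cite{EKR,Apostolidis}. The most advanced we know of is the next-to-leading order near-extremal expansion of ref.\cite{Jarvinen}.

Here we solve the non-Abelian problem without any such expansion, in a theory that joins the two halves of ref.\cite{TY}: the $SO(6)$ gauged supergravity dual to $\mathcal N=4$ SYM at large $N_c$ and strong coupling. The equilibrium states are labeled by $m>0$ and three real numbers $l_I$, with pressure $p=m/16\pi G$ and charge eigenvalues $\rho_I=\sqrt m\,l_I/8\pi G$. Put $q_I=l_I^2$ and
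\be
h_I=y+q_I,\qquad \cH=h_1h_2h_3,\qquad \Delta=\cH-my=(y-y_0)(y-y_1)(y-y_2), \label{cubic}
\ee
where $y_0>y_1>y_2$, and $y_0=r_H^2$ is the horizon. We write $\cH_0=\cH(y_0)$. Let $H_I$ and $E_\alpha$ be the Cartan and root generators adapted to the local value of $\rho$. In the Landau frame the current is
\be
J^\mu=\rho u^\mu-\sum_{I,J}D_{IJ}(\nabla^\mu\rho)^JH_I-\sum_\alpha D_\alpha(\nabla^\mu\rho)^\alpha E_\alpha
+\sum_I\zeta_IH_I\,\epsilon^{\nu\lambda\sigma\mu}u_\nu\partial_\lambda u_\sigma , \label{current}
\ee
with $\nabla^\mu\rho=p^{3/4}(\eta^{\mu\nu}+u^\mu u^\nu)\,\partial_\nu(\rho/p^{3/4})$.

Our main result is $D_\alpha$. For a root $\alpha=\alpha_Ie_I+\alpha_Je_J$ with $\alpha_I,\alpha_J=\pm1$, let $K$ be the remaining index and define
\be
h=h_K,\qquad \kappa=\sqrt m\,(\alpha_Il_I+\alpha_Jl_J),\qquad b=\alpha_I\alpha_Jl_Il_J,\qquad c=\frac{(\alpha_Il_I-\alpha_Jl_J)^2}{m}. \label{rootdata}
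\ee
Then
\be
\boxed{\;D_\alpha=d-\frac{i\kappa}{4h(y_0)\,(\Lambda+i\kappa d)},\qquad d=\frac{y_0+b}{2\sqrt{\cH_0}}\;} \label{main}
\ee
where
\begin{align}
\Lambda&=(y_0-y_1)\Big(1+i\theta_0+z_*\frac{F'(z_*)}{F(z_*)}\Big)-i\theta_2(y_1-y_2),\qquad z_*=\frac{y_1-y_2}{y_0-y_2}, \label{Lambda}\\
F(z)&={}_2F_1\big(1+i\theta_0+i\theta_2+i\theta_1,\;1+i\theta_0+i\theta_2-i\theta_1;\;2+2i\theta_0;\;z\big), \label{F}\\
\theta_0&=\frac{\alpha\cdot\mu}{4\pi T},\qquad \theta_j^2=\frac{\kappa^2h(1-ch)}{4\Delta'^2}\bigg|_{y=y_j}. \label{theta}
\end{align}
The signs chosen for $\theta_1$ and $\theta_2$ do not matter. Since $0<z_*<1$, the hypergeometric series converges for every state with $T>0$.

We also obtain the following.
\begin{itemize}
\item For $\kappa\neq0$, $\Im D_\alpha$ has the sign opposite to $\kappa$. If also $d\ne0$, then $0<\Re D_\alpha/d<1$. A pair of root modes in the $(I,J)$ sector therefore grows exactly when $q_Iq_J>r_H^4$. This never happens while the Cartan sector is stable.
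\item The transverse retarded correlators of all twelve root currents are hypergeometric along the whole light cone $\omega^2=k^2$. This extends the zero density solution of ref.\cite{CKMSY} to three arbitrary chemical potentials.
\item In $AdS_5$ Einstein-Yang-Mills theory, $D_\alpha=(2r_H+i\kappa/\Lambda)^{-1}$ with the data of section 4. This gives $\cD_1$ and $\cD_2$ of ref.\cite{TY} in closed form. In every dimension $n\ge3$,
\be
\cD_1<0,\qquad 0<\cD_2\,\rho\cdot\rho<\frac1{(n-2)\,r_H}. \label{boundsintro}
\ee
\end{itemize}
The other coefficients in (\ref{current}) follow from earlier work and are collected in section 3.2. We have no closed form for $n\neq4$, and we do not treat the nonlinear second order theory.

\section{Short review of the method}

In the expansion of ref.\cite{BHMR}, the parameters of a black brane in ingoing coordinates become slowly varying functions. One adds corrections that are regular on the future horizon and turn on no boundary sources. At first order these corrections obey linear ordinary differential equations, with sources linear in the derivatives of the parameters. Each derivative can thus be treated separately.

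Our gauge fields are Lie algebra valued, with $F=dA+A\wedge A$. We expand any element as $Y=Y^IH_I+\sum_\alpha Y^\alpha E_\alpha$, where
\be
[H_I,E_\alpha]=-i\alpha_IE_\alpha,\qquad E_{-\alpha}=\overline{E_\alpha}.
\ee
In a Cartan background, $Y^\alpha$ has covariant derivative $\partial-i\alpha\cdot A$.

Work near $x=0$ in the local rest frame, and assume for now that $\alpha\cdot\rho\ne0$ for all roots. Write $\rho(x)=O(x)\bar\rho(x)O(x)^{-1}$, with $\bar\rho$ in a fixed Cartan subalgebra and $O(0)=1$. Multiplying $O$ on the right by a torus element removes the Cartan part of $\Omega_\mu=\partial_\mu O(0)$. At $x=0$,
\be
(\partial_\mu\rho)^\alpha=i(\alpha\cdot\rho)\,\Omega_\mu^\alpha . \label{Omega}
\ee
The root components of the ideal equation $\partial_t\rho+\rho\,\partial_iu_i=0$ set $\Omega_t=0$.

The background is invariant under the Cartan torus and under spatial rotations. Hence the derivatives of $u^\mu$, $m$ and $\bar\rho$ excite only neutral fields, and pose the Abelian problem. The remaining source $\Omega^\alpha_i$ is a spatial vector of charge $\alpha$. It can excite only $A_i^\alpha$.

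Now perform the bulk gauge transformation $O(x)^{-1}$. It brings the zeroth order fields back to the Cartan subalgebra, and adds $\Omega_idx^i$ to the gauge field. In the new gauge,
\be
A_i^\alpha=\Omega_i^\alpha\,W(r),\qquad W(\infty)=1 ,
\ee
where $W$ solves the \emph{homogeneous} linearized equation at zero frequency and momentum. This step is the geometric meaning of the constant particular solution noticed in ref.\cite{TY}; see also ref.\cite{YSS}.

With $n$ boundary dimensions, the background has the form $\alpha\cdot A=-a(r)\,dv$ in ingoing time $v=t+r_*$, where $a\simeq\kappa/r^{n-2}$ at large $r$. Expand $W=1+w/r^{n-2}+\cdots$. The density and the spatial current are the $r^{2-n}$ coefficients of the gauge field, multiplied by one and the same constant. So $J_i^\alpha=(\alpha\cdot\rho)\,\Omega_i^\alpha\,w/\kappa$, and (\ref{Omega}) gives
\be
J_i^\alpha=-D_\alpha(\partial_i\rho)^\alpha,\qquad D_\alpha=\frac{iw}{\kappa}. \label{Dw}
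\ee

We shall solve for $W$ in static coordinates and the gauge $\alpha\cdot A=-a\,dt$. Passing to this gauge multiplies $W$ by $\exp(i\int_\infty^r a\,dr_*)=1+O(r^{1-n})$, which does not change $w$. At the horizon $a=\alpha\cdot\mu$. For a mode with time dependence $e^{-i\omega t}$, regularity on the future horizon becomes
\be
W=(r-r_H)^{i\theta_0}\times(\text{analytic}),\qquad \theta_0=\frac{\alpha\cdot\mu-\omega}{4\pi T}. \label{ingoing}
\ee

\section{Hydrodynamics with $SO(6)$ : the $\mathcal N=4$ plasma}

Type IIB supergravity on $S^5$ has a consistent truncation \cite{CLPST} to the metric, fifteen gauge fields $A^{ij}$, and a symmetric unimodular $6\times6$ matrix of scalars $\Phi$. At unit AdS radius, with $G=\pi/2N_c^2$,
\begin{align}
16\pi G\,\mathcal L={}&R-\tfrac14\operatorname{tr}\big(\Phi^{-1}D_M\Phi\,\Phi^{-1}D^M\Phi\big)-\tfrac18\Phi^{-1}_{ik}\Phi^{-1}_{jl}F^{ij}_{MN}F^{kl\,MN}\nonumber\\
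&-\operatorname{tr}\Phi^2+\tfrac12(\operatorname{tr}\Phi)^2+\mathcal L_{CS}. \label{action}
\end{align}
Up to a sign set by the orientation, the exterior derivative of the Chern-Simons form is the Pfaffian $\frac1{48}\epsilon_{ijklmn}F^{ij}\wedge F^{kl}\wedge F^{mn}$. The neutral fields are the metric, $A^I=A^{2I-1,2I}$ and $\Phi=\mathrm{diag}(X_1,X_1,X_2,X_2,X_3,X_3)$. They form the STU model, and we choose the orientation to agree with ref.\cite{TY}.

In the variable $y=r^2$ and the notation (\ref{cubic}), the black brane of ref.\cite{BCS} is
\be
ds^2=-\frac{\Delta}{\cH^{2/3}}dt^2+\cH^{1/3}\Big(\frac{dy^2}{4\Delta}+d\vec x^{\,2}\Big),\qquad
A^I=-\frac{\sqrt m\,l_I}{h_I}\,dt,\qquad X_I=\frac{\cH^{1/3}}{h_I}.
\ee
Its thermodynamic data are
\be
4\pi T=\frac{2\Delta'(y_0)}{\sqrt{\cH_0}},\qquad s=\frac{\sqrt{\cH_0}}{4G},\qquad \mu_I=\frac{\sqrt m\,l_I}{h_I(y_0)},
\ee
and the current is $J_\mu=\lim_{y\to\infty}yA_\mu/8\pi G$. We assume $T>0$. Then $\Delta$ is negative just below $y_0$, while $\Delta(0)\geq0$ and the three roots add up to $-\sum_Iq_I$. It follows that
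\be
y_0>y_1\ge0>y_2 . \label{order}
\ee

Fix a root $\alpha$ and use the notation (\ref{rootdata}). Two elementary identities will be needed:
\be
a=\frac{\kappa\,(y+b)}{h_Ih_J},\qquad h_Ih_J=(y+b)^2+cmy . \label{ident}
\ee
It costs nothing to keep a frequency and a momentum. We take $A^\alpha=W(y)\,e^{-i\omega t+ikx^3}$, circularly polarized in the $x^1x^2$ plane. This is the only field with charge $\alpha$ and the given helicity, so it decouples.

Consider the components $A^{ij}$ with $i$ in block $I$ and $j$ in block $J$. In (\ref{action}) they have kinetic coefficient $(X_IX_J)^{-1}=X_K$. They also get a mass term, from $(D\Phi)_{ij}=(X_J-X_I)A^{ij}$.

The part of the Pfaffian containing $F^K$ is $\frac12F^K\wedge\sum_{a=1}^3(F_+^a\wedge F_+^a-F_-^a\wedge F_-^a)$. Here $F^a_\pm$ are the orthonormal self-dual and anti-self-dual components in the $so(4)$ of blocks $I,J$, and each root lies in one of these two triplets. With $f_{MN}=D_MA^\alpha_N-D_NA^\alpha_M$, the transverse equation is therefore
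\be
D_M\big(\sqrt{-g}\,X_Kf^{MN}\big)-\sqrt{-g}\,\frac{(X_I-X_J)^2}{X_IX_J}A^{\alpha N}\pm\frac14\epsilon^{NPQRS}f_{PQ}F^K_{RS}=0 .
\ee
On the background,
\be
\sqrt{-g}\,g^{11}=\frac12,\qquad X_Kg^{yy}=\frac{4\Delta}{h},\qquad X_Kg^{tt}=-\frac{h_Ih_J}{\Delta},\qquad X_Kg^{33}=\frac1h ,
\ee
and $(X_I-X_J)^2/X_IX_J=\kappa^2c/h_Ih_J$. We obtain
\be
4\Big(\frac{\Delta}{h}W'\Big)'+\bigg[\frac{h_Ih_J(\omega-a)^2}{\Delta}-\frac{\kappa^2c}{h_Ih_J}-\frac{k^2}{h}+\frac{2\lambda k\sqrt m\,l_K}{h^2}\bigg]W=0 . \label{radial}
\ee
The label $\lambda=\pm1$ of the two circular polarizations is defined by this equation.

\subsection{The solution}

Equation (\ref{radial}) appears to have seven singular points: the three roots of $\Delta$, the zeros of the three $h_I$, and infinity. Four of them can be removed.

First, the poles at $h_I=0$ and $h_J=0$ cancel between the electric term and the mass term. By (\ref{ident}),
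\be
\frac{h_Ih_Ja^2}{\Delta}-\frac{\kappa^2c}{h_Ih_J}=\kappa^2\,\frac{(y+b)^2+cmy-c\cH}{h_Ih_J\Delta}=\frac{\kappa^2(1-ch)}{\Delta}. \label{cancel}
\ee
Second, the singularity at $h=0$ disappears in the variables
\be
\Pi=\frac{\Delta W'+\gamma W}{h},\qquad \gamma=-\frac12\lambda k\sqrt m\,l_K .
\ee
Indeed, in $\Pi'$ the double pole cancels against the Chern-Simons term. The simple poles combine into $k^2(\Delta-mq_K)/4h\Delta=k^2(h_Ih_J-m)/4\Delta$. The result is
\be
\Delta W'=-\gamma W+h\Pi,\qquad \Delta\Pi'=\gamma\Pi-\tfrac14NW, \label{system}
\ee
with
\be
N=(\omega^2-k^2)h_Ih_J+mk^2-2\omega\kappa(y+b)+\kappa^2(1-ch). \label{N}
\ee
Third, when $\omega^2=k^2$ the polynomial $N$ has degree at most one. This includes the hydrodynamic case $\omega=k=0$. All coefficients of the system for $(W,\Pi)$ are then $O(y^{-2})$, and infinity is a regular point.

We are left with a rank two Fuchsian system with three poles. Such systems are classically reducible to the Gauss equation \cite{IKSY}. We carry out the reduction explicitly, for any $N$ of degree at most one and any $h=y+\text{const}$.

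The residue of (\ref{system}) at $y_j$ has eigenvalues $\pm i\theta_j$, where
\be
\theta_j^2=\frac{hN-4\gamma^2}{4\Delta'^2}\bigg|_{y=y_j}. \label{thetagen}
\ee
At the horizon, $\cH_0=my_0$ and (\ref{ident}) give $hN-4\gamma^2=\cH_0(\omega-a)^2$. So (\ref{thetagen}) agrees with (\ref{ingoing}), which fixes the sign of $\theta_0$. For the ingoing solution, the ratio $Z=\Pi/W$ has the horizon value
\be
Z_0=\frac{\gamma+i\theta_0\Delta'(y_0)}{h(y_0)}. \label{Z0}
\ee

The useful unknown is $P=\Pi-Z_0W$. Substituting in (\ref{system}) gives
\be
\Delta W'=(hZ_0-\gamma)W+hP,\qquad \Delta P'=-(hZ_0-\gamma)P-\big[\tfrac14N-2\gamma Z_0+hZ_0^2\big]W . \label{WP}
\ee
The square bracket is linear in $y$, and it vanishes at $y_0$ by (\ref{thetagen}) and (\ref{Z0}). It therefore equals $C(y-y_0)$, with
\be
C=\tfrac14N'+Z_0^2 . \label{C}
\ee
If $C=0$, the ingoing solution has $P=0$ and $Z=Z_0$ everywhere. Otherwise
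\be
W=-\frac1C\Big[(y-y_1)(y-y_2)P'+\frac{hZ_0-\gamma}{y-y_0}P\Big]. \label{WfromP}
\ee

Introduce
\be
z=z_*\,\frac{y-y_0}{y-y_1},\qquad \frac{dy}{(y-y_1)(y-y_2)}=\frac{dz}{(y_1-y_2)(1-z)} .
\ee
This sends $y_0,y_2,y_1,\infty$ to $0,1,\infty,z_*$. By (\ref{order}), the exterior of the brane is mapped into $[0,1)$. Equations (\ref{WP}) take the form $W_z=\mathsf AW+\mathsf BP$ and $P_z=\mathsf EW-\mathsf AP$, with simple poles at $0,1,\infty$ only, and
\be
\mathsf A=\frac{i\theta_0}{z}+\frac{\text{const}}{z-1},\qquad \mathsf E=\frac{\text{const}}{z-1}.
\ee
The eigenvalues of the three residues determine
\be
\mathsf A^2+\mathsf{BE}=-\frac{\theta_0^2}{z^2}-\frac{\theta_2^2}{(z-1)^2}+\frac{\theta_0^2+\theta_2^2-\theta_1^2}{z(z-1)} .
\ee
Eliminating $W$ gives $P_{zz}+P_z/(z-1)=[\mathsf A^2+\mathsf{BE}-\mathsf A_z-\mathsf A/(z-1)]P$, that is,
\be
P_{zz}+\frac{P_z}{z-1}=\bigg[\frac{i\theta_0(1+i\theta_0)}{z^2}-\frac{\theta_2^2}{(z-1)^2}+\frac{\theta_0^2+\theta_2^2-\theta_1^2-i\theta_0}{z(z-1)}\bigg]P .
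\ee
This is Riemann's equation, with exponents $(1+i\theta_0,-i\theta_0)$ at $0$, $\pm i\theta_2$ at $1$, and $\pm i\theta_1$ at infinity. For the ingoing solution $P/W$ vanishes at the horizon, which selects the exponent $1+i\theta_0$. Up to normalization,
\be
P=z^{1+i\theta_0}(1-z)^{i\theta_2}F(z), \label{Psol}
\ee
with $F$ as in (\ref{F}). Together with (\ref{WfromP}), this is the bulk solution.

At the boundary, $y^2P'\to(y_0-y_1)z_*P_z(z_*)=\Lambda P(z_*)$, with $\Lambda$ as in (\ref{Lambda}). Hence (\ref{WfromP}) gives $W\to-(\Lambda+Z_0)P/C$. The expansion $W\propto1+w/y+\cdots$ gives $Z(\infty)=-w$. We conclude that
\be
-w=Z(\infty)=Z_0-\frac{C}{\Lambda+Z_0}. \label{Zinf}
\ee
At a zero of $F(z_*)$ the last term is understood to vanish.

\subsection{The first order transport coefficients}

Set $\omega=k=0$. Then $\gamma=0$ and $N=\kappa^2(1-ch)$, so (\ref{thetagen}) becomes (\ref{theta}). Equation (\ref{Z0}) gives $Z_0=i\kappa d$. The vanishing of the bracket in (\ref{WP}) at the horizon reads
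\be
d^2+\frac c4=\frac1{4h(y_0)},\qquad\text{so that}\qquad C=-\frac{\kappa^2}{4h(y_0)} .
\ee
By (\ref{Dw}), $D_\alpha=-iZ(\infty)/\kappa$. Inserting (\ref{Zinf}) yields the main result (\ref{main}). Note that $D_{-\alpha}=\overline{D_\alpha}$, so the current is real.

The system (\ref{system}) is real and traceless, so $\Im(\overline W\Pi)$ is constant. Comparing the horizon with the boundary gives
\be
\Re D_\alpha=d\;\frac{|W(y_0)|^2}{|W(\infty)|^2}. \label{flux}
\ee
Relations of this kind between horizon and boundary data appear in ref.\cite{ENO}. In Appendix 1 we prove that, for $\kappa\ne0$, $|W|$ increases strictly from the horizon to the boundary and $\Re(\overline W\Pi)>0$ there. Thus $D_\alpha$ is finite in every state, and
\be
\kappa\,\Im D_\alpha<0\quad(\kappa\ne0),\qquad\qquad 0<\frac{\Re D_\alpha}{d}<1\quad(\kappa d\neq0). \label{signs}
\ee

The conductivity that multiplies $-(\partial_i\mu)^\alpha$ is $\sigma_\alpha=(\alpha\cdot\rho/\alpha\cdot\mu)D_\alpha$, defined when $\alpha\cdot\mu\ne0$. By (\ref{flux}),
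\be
\Re\sigma_\alpha=\frac{h_I(y_0)\,h_J(y_0)}{16\pi G\sqrt{\cH_0}}\,\frac{|W(y_0)|^2}{|W(\infty)|^2}>0 ,
\ee
as the second law requires.

For small charges, $\theta_j\to0$, $z_*\to\frac12$ and $F\to-\ln(1-z)/z$. Then $\Lambda\to r_H^2/\ln2$, and
\be
D_\alpha=\frac1{2\pi T}\Big(1-i\ln2\;\frac{\alpha\cdot\mu}{2\pi T}+O(\mu^2/T^2)\Big).
\ee
The leading term is the familiar R-charge diffusion constant. The next one is the Leggett-Rice precession.

The neutral sector supplies the rest of the constitutive relations. The stress tensor is $T^{\mu\nu}=p(\eta^{\mu\nu}+4u^\mu u^\nu)-2\eta\sigma^{\mu\nu}$, with $\sigma^{\mu\nu}$ the shear and $\eta=s/4\pi$ \cite{Mas,SonStarinets,TY}. The vortical coefficients of ref.\cite{TY} are
\be
\zeta_I=\frac1{16\pi G}\Big(\mu_J\mu_K-\frac{l_I}{\sqrt m}\,\mu_1\mu_2\mu_3\Big),\qquad \{I,J,K\}=\{1,2,3\}.
\ee
In Appendix 2 we convert the conductivity matrix of ref.\cite{Jain} into the diffusion matrix
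\be
D_{IJ}=\frac{(y_0-q_I)\,\delta_{IJ}+\frac12l_Il_J}{2\sqrt{\cH_0}} . \label{cartan}
\ee
The first term is the coefficient $\cD_I$ of ref.\cite{TY}. The rank one term does not appear there. It is needed, for instance, to recover the Reissner-Nordstr\"om value $(2y_0+q)/4\sqrt{\cH_0}$ of ref.\cite{Banerjee} for the total charge at equal $q_I$.

The coefficients extend continuously to states with $\alpha\cdot\rho=0$, which we excluded in section 2. There $\kappa=0$ and $b=-q_I=-q_J$, so $D_\alpha=(y_0-q_I)/2\sqrt{\cH_0}$. This is also the eigenvalue of (\ref{cartan}) along the vector $\alpha$. The agreement is required by the unbroken $SU(2)$ at these states, and it checks the root and Cartan calculations against each other.

Finally we turn to stability. Linearizing the conservation laws shows that each component of $\rho/p^{3/4}$ obeys a diffusion equation. The root modes have
\be
\omega=-iD_\alpha k^2=(\Im D_\alpha-i\Re D_\alpha)\,k^2
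\ee
at small $k$. By (\ref{signs}) they oscillate whenever $\kappa\neq0$, and they grow exactly when $y_0+b<0$. Since $b=\pm l_Il_J$, one pair $\pm\alpha$ in the $(I,J)$ sector grows exactly when
\be
q_Iq_J>r_H^4 . \label{unstable}
\ee

The Cartan modes all decay when (\ref{cartan}) is positive definite. Its determinant is a positive multiple of $2-\sum_Iq_I/y_0+q_1q_2q_3/y_0^3$, whose vanishing is the known boundary of thermodynamic stability \cite{SonStarinets,GIKS}. Its $(I,J)$ principal minor is a positive multiple of $2y_0-q_I-q_J$. Positive definiteness therefore forces $q_Iq_J<y_0^2$. So throughout the region where the Cartan sector is stable, all fifteen charge modes decay. Outside that region, (\ref{unstable}) gives oscillating instabilities which the STU truncation does not contain. These statements concern the hydrodynamic modes only.

\subsection{On light-like momenta}

The derivation of (\ref{Zinf}) used only $\omega^2=k^2$. On the light cone the logarithmic divergence of the current correlator and the associated contact term, both proportional to $\omega^2-k^2$, are absent. Define the transverse retarded function by $\langle J^\alpha\rangle=-G_R^{\alpha,\lambda}A^\alpha(\infty)$. For real $\omega=\pm k$,
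\be
G_R^{\alpha,\lambda}=\frac{N_c^2}{4\pi^2}\bigg[Z_0-\frac{Z_0^2-\frac12\omega\kappa-\frac14\kappa^2c}{\Lambda+Z_0}\bigg],\qquad
Z_0=\frac{-\lambda k\sqrt m\,l_K+i\sqrt{\cH_0}\,(\alpha\cdot\mu-\omega)}{2h(y_0)} . \label{lightcone}
\ee
Here $\Lambda$ is still given by (\ref{Lambda}) and (\ref{F}), now with the exponents (\ref{ingoing}) and (\ref{thetagen}). The fraction is to be dropped when its numerator vanishes. Flux conservation shows that $W(\infty)\ne0$, so that $G_R^{\alpha,\lambda}$ is finite, whenever $\omega\ne\alpha\cdot\mu$.

For $l_I=0$, equation (\ref{radial}) reduces on the light cone to the one solved in ref.\cite{CKMSY}. For $\alpha\cdot l=0$ the current commutes with the density, and (\ref{lightcone}) is the correlator that controls the emission of photons coupled to it, separately for each polarization. The Chern-Simons coefficient matters here. At $kl_K\ne0$, the removal of the singularity at $h=0$ relied on its supergravity value.

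\section{Hydrodynamics with any compact group in arbitrary dimensions}

We now take the Einstein-Yang-Mills model of ref.\cite{TY},
\be
16\pi G\,\mathcal L=R+n(n-1)-F^a_{MN}F^{aMN},\qquad n\ge3 .
\ee
The gauge group is compact and may have $U(1)$ factors. Gauge couplings are absorbed in the structure constants, and hence in the roots. The black brane is
\be
ds^2=-r^2Vdt^2+\frac{dr^2}{r^2V}+r^2d\vec x^{\,2},\qquad V=1-\frac m{r^n}+\frac{q\cdot q}{r^{2n-2}},\qquad A=-\sqrt{\frac{n-1}{2(n-2)}}\,\frac{q\,dt}{r^{n-2}} ,
\ee
where $q$ is now an element of the Lie algebra, proportional to $\rho$. We again assume $T>0$. Transport in the directions commuting with $\rho$ was treated in refs.\cite{TY,ENO}, so we consider the roots with
\be
\kappa=\sqrt{\frac{n-1}{2(n-2)}}\;\alpha\cdot q=r_H^{n-2}\,\alpha\cdot\mu\neq0 .
\ee
There is no mass term, and the equation for $W$ at zero frequency and momentum is
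\be
r^{n-1}V\,\partial_r\big(r^{n-1}V\,\partial_rW\big)+\frac{\kappa^2}{r^2}\,W=0 . \label{EYM}
\ee

\subsection{The solution}

For $n=4$, put $y=r^2$ and $\Delta=y^3V=y^3-my+q\cdot q$. Equation (\ref{EYM}) becomes
\be
4\Big(\frac\Delta yW'\Big)'+\frac{\kappa^2}{\Delta}W=0 .
\ee
This is the system (\ref{system}) with $h=y$, $\gamma=0$ and $N=\kappa^2$. Section 3.1 needed no relation between $N$ and $\Delta$, so its solution holds for any gauge coupling. The data are
\be
y_0=r_H^2,\qquad y_{1,2}=\frac{-y_0\pm\sqrt{4m-3y_0^2}}2,\qquad \theta_j=\frac{\kappa\sqrt{y_j}}{2\Delta'(y_j)},\qquad Z_0=\frac{i\kappa}{2r_H},\qquad C=Z_0^2 , \label{EYMdata}
\ee
and $W$ is given by (\ref{WfromP}) and (\ref{Psol}).

For general $n$, introduce $ds=|\kappa|\,dr/r^{n-1}V$. Then (\ref{EYM}) reads $W_{ss}+W/r^2=0$, which is the form studied in Appendix 1. We find there that $|W|$ increases strictly from the horizon to the boundary.

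\subsection{The first order transport coefficients}

For $n=4$, equations (\ref{Dw}), (\ref{Zinf}) and (\ref{EYMdata}) give
\be
\boxed{\;D_\alpha=\frac1{2r_H+i\kappa/\Lambda}\;} \label{EYMD}
\ee
with $\Lambda$ from (\ref{Lambda}). The transverse conductivity of ref.\cite{ENO} acts on the root space $\alpha$ as $(\alpha\cdot\rho/\alpha\cdot\mu)D_\alpha$. Their first order constitutive relations are thus completely determined.

An independent check comes from the limit $T,\ \alpha\cdot\mu\ll r_H$ at fixed $\alpha\cdot\mu/T$. There $\theta_1\to-\theta_0$, $\theta_2\to0$ and $1-z_*\simeq2\pi T/9r_H$, so that $F\to{}_2F_1(1,1+2i\theta_0;2+2i\theta_0;z)$. Near $z=1$ this function is proportional to $\gamma_E+\psi(1+2i\theta_0)+\ln(1-z)$, where $\psi$ is the digamma function. Hence
\be
D_\alpha\simeq\frac1{2r_H}+\frac{i\,\alpha\cdot\mu}{12r_H^2}\Big[\gamma_E+\psi\Big(1+\frac{i\,\alpha\cdot\mu}{2\pi T}\Big)+\ln\frac{2\pi T}{9r_H}\Big].
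\ee
This reproduces the $k^2$ term of eq.~(1.4) of ref.\cite{Jarvinen}, which was found by matched expansions. (Their $r_H$ is the inverse of ours, and their frequency is shifted by $\alpha\cdot\mu$.) Equation (\ref{EYMD}) is the sum of that expansion to all orders, for the $k^2$ term.

In any dimension, (\ref{Dw}) can be written as
\be
D_\alpha=-\frac{i\operatorname{sgn}\kappa}{n-2}\,\frac{W_s}{W}\bigg|_{r=\infty},
\ee
while $W_s/W=i\operatorname{sgn}\kappa/r_H$ at the horizon. Conservation of $\Im(\overline WW_s)$ and Appendix 1 then give
\be
0<\Re D_\alpha=\frac{1}{(n-2)r_H}\,\frac{|W(r_H)|^2}{|W(\infty)|^2}<\frac1{(n-2)r_H},\qquad \kappa\,\Im D_\alpha<0 . \label{EYMbounds}
\ee
The upper bound is sharp, since it is approached as $\kappa\to0$ at fixed geometry.

For $SU(2)$, ref.\cite{TY} writes the part of the current orthogonal to $\rho$ as
\be
\vec J_i^{\,\perp}=\cD_1\,\vec\rho\times\partial_i\vec\rho+\cD_2\big(\vec\rho\,(\vec\rho\cdot\partial_i\vec\rho)-|\vec\rho|^2\,\partial_i\vec\rho\big).
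\ee
Take the root with $\alpha\cdot q=|\vec q|$. On this component, multiplication by $i$ acts as $-\hat\rho\times{}$. Comparison with (\ref{Dw}) gives
\be
\cD_1=\frac{\Im D_\alpha}{|\vec\rho|},\qquad \cD_2=\frac{\Re D_\alpha}{|\vec\rho|^2}.
\ee
For $n=4$ these are explicit through (\ref{EYMD}), with $\kappa=\sqrt3\,|\vec q|/2$. For all $n\geq3$, (\ref{EYMbounds}) proves (\ref{boundsintro}).

\appendix
\section{Appendix 1}

We prove the monotonicity used above. The argument belongs to the classical circle of results on the modulus of solutions of second order equations \cite{Hartman}, but we give it in full.

Both problems have the form $W_{ss}+UW=0$, with the horizon at $s=-\infty$ and the boundary at finite $s$. The function $U$ decreases strictly from a horizon value $U_0\ge0$ to a boundary value $\le0$. Near the horizon $U=U_0-u\,e^{\nu s}+\cdots$ with $u,\nu>0$, and $W$ equals $e^{\pm i\sqrt{U_0}s}$ times a power series in $e^{\nu s}$ with non-zero constant term. The one further property we need is that
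\be
\chi=-\frac{U_s}{2U^{3/2}}\quad\text{has $\chi_s>0$ wherever }U>0 .
\ee

For the $SO(6)$ theory at $\omega=k=0$,
\be
ds=\frac{|\kappa|\,h\,dy}{\Delta},\qquad W_s=\frac{\Pi}{|\kappa|},\qquad U=\frac{1-ch}{4h},\qquad \chi=\frac{\Delta}{|\kappa|\,h^{3/2}(1-ch)^{3/2}},
\ee
and $U_0=d^2$. By (\ref{order}), $\Delta'/\Delta>2/y\ge2/h$ outside the horizon. Also $1-ch$ does not increase. So $\chi_s>0$.

For the Einstein-Yang-Mills theory, $U=r^{-2}$ and $\chi=r^{n-1}V/|\kappa|$. The function $r^{n+1}V'=nm-(2n-2)\,q\cdot q/r^{n-2}$ is positive at the horizon and increasing. So $V$ increases, and again $\chi_s>0$.

Define $M=|W|^2$, $Q=|W_s|^2$, $B=\Re(\overline WW_s)$, and the constant $j=\Im(\overline WW_s)$. Let $M_0$ be the horizon value of $M$. Then
\be
M_s=2B,\qquad B_s=Q-UM,\qquad Q_s=-2UB,\qquad MQ=B^2+j^2,\qquad |j|=\sqrt{U_0}\,M_0 . \label{bilinear}
\ee
We claim that $B>0$ outside the horizon, the boundary included. This gives both the growth of $|W|$ and the sign of $\Im D_\alpha$.

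If $U_0=0$, then $U<0$ outside the horizon, so $B$ starts from zero and increases strictly. Suppose then that $U_0>0$. From (\ref{bilinear}), $B_{ss}+4UB=-U_sM$. Near the horizon this gives
\be
B=\frac{u\nu M_0}{\nu^2+4U_0}\,e^{\nu s}+\cdots>0 .
\ee
In the region $U>0$, consider
\be
E=\sqrt U\,M+\frac Q{\sqrt U}-\chi B .
\ee
Using (\ref{bilinear}) one finds $E_s=-\chi_sB$, and $E\to2|j|$ at the horizon. If $B$ had a first zero in this region, we would have $E<2|j|$ at that point. But where $B=0$,
\be
E=\sqrt U\,M+\frac Q{\sqrt U}\ge2\sqrt{MQ}=2|j| ,
\ee
a contradiction. Hence $B>0$ wherever $U>0$.

Wherever $U\le0$, we have $B_s\ge Q\geq j^2/M>0$, so $B$ stays positive. If $U$ is positive all the way to the boundary, it tends to zero there while $M$ stays bounded. Then $B_s\ge j^2/M-UM>0$ near the boundary, and the limit of $B$ is again strictly positive. This proves the claim.

\section{Appendix 2}

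We derive (\ref{cartan}); all functions are evaluated at $y_0$. The Cartan current is $-\sigma_{IJ}\,T\partial_i(\mu_J/T)$. The conductivity of ref.\cite{Jain}, eq.~(4.23) and the matrix following it, reads in our normalization
\be
\sigma=S^{\mathsf T}\sigma^HS,\qquad \sigma^H_{IJ}=\frac{h_I^2\,\delta_{IJ}}{16\pi G\sqrt{\cH_0}},\qquad
S_{IJ}=\delta_{IJ}-\frac{l_Il_J}{2h_I}=\delta_{IJ}-\frac{\mu_I\rho_J}{4p}.
\ee
Here $\sigma^H$ is the horizon value of $X_I^{-2}\sqrt{g_{11}}/16\pi G$. The matrix $S$ maps the boundary value of a regular static perturbation $A^I_1$ to its horizon value.

By scale invariance $\mu/T$ depends only on $\rho/p^{3/4}$, so we may vary at fixed $m$. Then $s\,\delta T=-\rho\cdot\delta\mu$. Together with $4p=Ts+\mu\cdot\rho$, this gives $S\,T\delta(\mu/T)=\delta\mu$.

Let $\tau=\Delta'(y_0)/m=2-\sum_Iq_I/h_I$. Varying $\Delta(y_0)=0$ and the formula for $\mu_I$, we get
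\be
\delta y_0=-\frac{2y_0}\tau\sum_J\frac{l_J\delta l_J}{h_J},\qquad \frac{h_I^2\,\delta\mu_I}{\sqrt m}=(y_0-q_I)\,\delta l_I-l_I\,\delta y_0 .
\ee
Since $S^{\mathsf T}l=\frac12\tau l$, applying $S^{\mathsf T}$ to the last vector gives
\be
(y_0-q_I)\,\delta l_I+l_I\sum_J\frac{l_J\delta l_J}{h_J}\Big(y_0-\frac{y_0-q_J}2\Big)=(y_0-q_I)\,\delta l_I+\frac12\,l_I\sum_Jl_J\delta l_J .
\ee
With $\delta\rho_I=\sqrt m\,\delta l_I/8\pi G$, this is (\ref{cartan}).

\end{document}
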